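\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\coad}{\operatorname{coad}}
\newcommand{\comod}{\text{-}\mathrm{comod}}

\begin{document}
\title[Faithful comodules of dimension two]{Semisimple Hopf algebras with a faithful comodule of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

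\begin{abstract}
We prove a structure theorem for semisimple Hopf algebras with a faithful irreducible comodule of dimension $2$, without any self-duality or commutation hypothesis. All of them are weakly group-theoretical. Those of dihedral or icosahedral type are group-theoretical, and an example of dimension $288$ shows that this fails in tetrahedral type. More generally, every fusion category generated by an object of Frobenius-Perron dimension $2$ is weakly group-theoretical.
\end{abstract}

\maketitle

\section{Introduction and main results}

The ground field $k$ is algebraically closed and has characteristic $0$. Let $H$ be a semisimple Hopf algebra, $V$ an irreducible comodule of dimension $2$, and $C$ its coefficient coalgebra. Refining a theorem of Nichols and Richmond \cite{NR}, Bichon and Natale showed that $k[C\mathcal S(C)]\simeq k^\Gamma$, where $\Gamma$ is dihedral (possibly $\Z_2\times\Z_2$), $\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$ \cite[Theorem 1.1]{BN}. We call $\Gamma$ the \emph{type} of $V$. When $V$ is faithful, that is, $H=k[C]$, they also described $H$ under extra hypotheses:
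\begin{enumerate}
\item if $V\simeq V^*$, then $H$ is commutative or a deformation of a binary polyhedral group \cite[Theorem 1.2]{BN};
\item if $V\otimes V^*\simeq V^*\otimes V$, then $H$ is a cocentral extension of a cyclic group algebra by $k^\Gamma$ \cite[Theorem 3.5]{BN}.
\end{enumerate}
Both hypotheses force the adjoint Hopf subalgebra $H_{\coad}$ to equal $k^\Gamma$. In general it is much larger, and our main result treats the general case.

Recall that a fusion category is \emph{group-theoretical} if it is Morita equivalent to a pointed one. It is then the category $\cC(G,\omega,F,\psi)$ of bimodules over a twisted group algebra $k_\psi F$ in $\vect_G^\omega$. It is \emph{weakly group-theoretical} if it is Morita equivalent to a nilpotent one \cite{ENO2}. We apply these terms to $H$ through $H\comod$.

\begin{theorem}\label{main}
Let $H$ be a semisimple Hopf algebra with a faithful irreducible comodule of dimension $2$ and type $\Gamma$. Then $H$ is weakly group-theoretical, there is a cocentral exact sequence
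$$k\to H_{\coad}\to H\to k\Z_m\to k,$$
and at least one of the following holds:
\begin{enumerate}
\item[(A)] $H_{\coad}$ is a cocycle deformation of $k^N$, where $N$ is a subdirect product of finitely many copies of $\Gamma$.
\item[(B)] $\Gamma$ is dihedral and $H\comod\simeq\cC(G,\omega,F,\psi)$, where $G=\la F,g\ra$ and $[F:F\cap gFg^{-1}]=2$.
\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(i)] If $\Gamma$ is dihedral, then $H$ is group-theoretical.
\item[(ii)] If $\Gamma=\mathbb A_4$ or $\mathbb S_4$, then $H\comod$ is solvable.
\item[(iii)] If $\Gamma=\mathbb A_5$, then $N\simeq\mathbb A_5^s$ for some $s$, and $H$ is group-theoretical.
\end{enumerate}
\end{theorem}

Most of the proof does not use the fiber functor, and gives the following.

\begin{theorem}\label{fusion}
Every fusion category generated by an object of Frobenius-Perron dimension $2$ is weakly group-theoretical. If it is not group-theoretical, it is a cyclic extension either of a fusion category whose dimension is a power of $2$, or of $\Rep N$ with $N$ a subdirect product of copies of $\mathbb A_4$ or of copies of $\mathbb S_4$.
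\end{theorem}

It is natural to ask whether $H$ is always group-theoretical, and whether (A) always holds. Both answers are negative.

\begin{theorem}\label{sharp}
\emph{(i)} There is a semisimple Hopf algebra of dimension $288$, with a faithful irreducible comodule of dimension $2$ and type $\mathbb A_4$, which is not group-theoretical.

\emph{(ii)} For every odd $n\geq5$, some twist of $k\mathbb S_n$ has a faithful irreducible comodule of dimension $2$ and does not satisfy \emph{(A)}.
\end{theorem}

These are structure theorems. Unlike \cite[Theorem 1.2]{BN}, they do not list isomorphism classes.

Apart from \cite{BN}, the closest earlier results are the following. Naidu and Rowell proved group-theoreticity for a self-dual generator of dimension $2$ when all simple objects have dimension at most $2$ \cite{NRo}. Edie-Michell classified the categories generated by an object $X$ of dimension less than $2$ such that $X\otimes X^*$ generates the adjoint subcategory \cite{EM1}. He removed that hypothesis for unitary categories and dimension $(1+\sqrt5)/2$ \cite{EM2}.

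The idea of examining a shortest reducible word comes from the study of composed subfactors \cite{BH,IMP,Liu,EM2}. Our use of stabilizers of words is modelled on arguments for groups acting on graphs \cite{Tu,MN}. The example of dimension $288$ is in the spirit of Nikshych's examples \cite{Ni}.

Section \ref{prelim} fixes notation. Sections \ref{imp} and \ref{prim} treat, respectively, the dihedral type and the other three types. Theorems \ref{main} and \ref{fusion} are proved in Section \ref{str}, and Theorem \ref{sharp} in Section \ref{ex}.

\section{Preliminaries}\label{prelim}

General references are \cite{EGNO,ENO1}. We write tensor products by juxtaposition, and equations between objects hold in the Grothendieck group. We put $\la X,Y\ra=\dim\operatorname{Hom}(X,Y)$. Frobenius-Perron dimensions are denoted by $d(X)$ and $\dim\cC$. The \emph{mirror} of a statement is the one obtained by taking duals, which exchanges left and right.

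\subsection{Bimodules and links}
Let $\cC$ be a fusion category. By a \emph{bimodule} we mean a bimodule between two connected separable algebras in $\cC$. Bimodules form a semisimple $2$-category with duals, whose endomorphism categories are Morita equivalent to $\cC$. Frobenius reciprocity holds, and $d$ extends to an additive, multiplicative, duality invariant function on bimodules.

A simple bimodule $X$ satisfies $1\le d(X)^2\le\dim\cC$, and $d(X)=1$ exactly when $X$ is invertible. The object $XX^*$ is a connected separable algebra, and $Z\mapsto XZX^*$ identifies the fusion category on the right of $X$ with that of $XX^*$-bimodules.

For simple $X$, let $G[X]$ and $G'[X]$ be the groups of invertible objects $g$ with $gX=X$, respectively $Xg=X$. They consist of the invertible summands of $XX^*$, respectively $X^*X$, each of which has multiplicity one. For invertible $g,g'$ we have
\begin{equation}\label{norm}
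gX=Xg'\ \Longrightarrow\ g\text{ normalizes }G[X]\text{ and }g'\text{ normalizes }G'[X].
\end{equation}

A \emph{link} is a bimodule $P$ with $d(P)=\sqrt2$. It is simple, and $PP^*=1+a_P$, $P^*P=1+b_P$, where $a_P$ and $b_P$ are invertible of order $2$.

\begin{lemma}\label{link}
Let $P,Q$ be links and $X$ a simple bimodule.
\begin{enumerate}
\item[(a)] $PX$ is simple or a sum of two simple bimodules of equal dimension.
\item[(b)] If $g\in G[X]$ has order $2$, then $X=P'X'$ for a link $P'$ with $a_{P'}=g$.
\item[(c)] If $PQ$ is simple and $b_P$ commutes with $a_Q$, then $G[PQ]$ and $G'[PQ]$ have order $4$.
\item[(d)] If $PX$ and $XQ$ are simple but $PXQ$ is not, then $b_PX=Xa_Q$ and $\la PXQ,PXQ\ra=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $PX$ is not simple, then $b_PX=X$. So $PX$ has two summands, and $P^*$ maps each of them to $X$.

(b) The subalgebra $1+g$ of $XX^*$ is a twisted group algebra, so it defines a link $P'$. Apply the proof of (a) to $P'^*X$.

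(c) Put $g=b_P$. The object $Q^*gQ$ has dimension $2$, and its endomorphism algebra has dimension $\la(1+a_Q)g,g(1+a_Q)\ra=2$. So it is a sum of two invertible objects. Hence $(PQ)^*PQ=Q^*Q+Q^*gQ$ is a sum of four. The other claim is the mirror of this one.

(d) Expand $\la PXQ,PXQ\ra=\la(1+b_P)X,X(1+a_Q)\ra$.
\end{proof}

Let $V$ be simple of dimension $2$. We call it \emph{imprimitive} if $G[V]\ne1$, and \emph{primitive} otherwise. In the first case $|G[V]|$ is $2$ or $4$, so $V$ is a product of two links. A comodule is imprimitive exactly when its type is dihedral \cite[Theorem 1.1]{BN}.

\subsection{The cyclic grading}\label{grading}
Suppose that $\cC$ is generated by an object $V$ with $d(V)=2$. Summands of objects of integer dimension have integer dimension, so $\cC$ is integral.

Let $m$ be the greatest common divisor of the $n\ge1$ with $\la1,V^n\ra\neq0$. Each simple object occurs in $V^n$ only for $n$ in one class modulo $m$, and for all large $n$ in that class. This defines a faithful grading $\cC=\bigoplus_{i\in\Z_m}\cC_i$, and $V^{*n}V^n$ contains every simple object of $\cC_0$ for large $n$. If $V$ is simple, $\cC_0$ is therefore the adjoint subcategory. For $\cC=H\comod$ we get $\cC_0=H_{\coad}\comod$ and the exact sequence in Theorem \ref{main}; see \cite[\S2.3]{BN}.

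\begin{lemma}\label{reg}
Let $x\neq0$ be a nonnegative real combination of simple objects of some $\cC_i$. Suppose that $xV=Vx$ and $V^*Vx=4x$. Then $x$ is proportional to $\sum d(Z)Z$, where $Z$ runs over the simple objects of $\cC_i$. In particular, $\la x,x\ra\dim\cC_0=d(x)^2$.
\end{lemma}

\begin{proof}
We have $V^*V\,V^nx=V^*Vx\,V^n=4V^nx$, so $V^{*n}V^nx=4^nx$ for all $n$. For large $n$, multiplication by $V^{*n}V^n$ on $\cC_i$ has a strictly positive matrix. Now use the uniqueness of its Frobenius-Perron eigenvector.
\end{proof}

\section{Imprimitive generators}\label{imp}

This section proves the following dichotomy.

\begin{theorem}\label{dich}
If $\cC$ is generated by an imprimitive simple object $V$ of dimension $2$, then $\cC$ is group-theoretical or $\dim\cC_0$ is a power of $2$.
\end{theorem}

\subsection{Chains}
A \emph{chain} is a sequence $(P_i)_{i\in\Z}$ of composable links with $P_{i+2}=P_i$, such that $P_1P_2$ generates the fusion category in which it lies. A factorization of $V$ into two links gives a chain. Write $a_i=a_{P_i}$, $b_i=b_{P_i}$ and $P_{[i,j]}=P_i\cdots P_j$.

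Since $(P_0P_1)^{n+1}=P_0(P_1P_2)^nP_1$, the product $P_0P_1$ also generates its category. Since $\la1,(P_0P_1)^n\ra=\la1,(P_1P_2)^n\ra$, both products give the same $m$. Hence the following \emph{moves} preserve the Morita class and the number $\dim\cC_0=\dim\cC/m$:
\begin{itemize}
\item shifting the indices;
\item passing to the mirror chain $(P_{-i}^*)$;
\item replacing $P_1P_2$ by another factorization of the same object into links.
\end{itemize}

\emph{For the rest of this section we assume that $\dim\cC_0$ is not a power of $2$.}

Call $i$ \emph{left absorbing} if $b_iP_{[i+1,n]}=P_{[i+1,n]}$ for some $n$, and hence for all larger $n$. Call $j$ \emph{right absorbing} if $P_{[n,j-1]}a_j=P_{[n,j-1]}$ for some $n$. These properties depend only on parity.

\begin{lemma}\label{absorb}
At most one parity is left absorbing, and at most one is right absorbing.
\end{lemma}

\begin{proof}
Suppose both are left absorbing, and put $V=P_1P_2$. For large $n$ we have $V^*V\,V^n=2P_2^*P_2V^n=4V^n$. By Lemma \ref{reg} with $x=V^n$, the number $\dim\cC_0$ divides $4^n$, contrary to our assumption. The second claim is the mirror of the first.
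\end{proof}

Dimensions of simple bimodules are bounded, so a chain has a shortest non-simple segment. Let $\ell$ be its length. Among the chains obtainable by moves, choose one with $\ell$ minimal, and index it so that $P_{[0,\ell-1]}$ is not simple. By Lemma \ref{link}(d),
\begin{equation}\label{rel}
b_0P_{[1,\ell-2]}=P_{[1,\ell-2]}a_{\ell-1}.
\end{equation}
Thus the left absorbing indices are the even ones, and the right absorbing indices are those congruent to $\ell-1$.

Let $u\ne1$ lie in $G[P_{[1,n]}]$, where $P_{[1,n]}$ is simple. The \emph{right level} of $u$ is the least $j$ with $u\in G[P_{[1,j]}]$. Frobenius reciprocity gives
\begin{equation}\label{level}
uP_{[1,j-1]}=P_{[1,j-1]}a_j.
\end{equation}
Likewise an element $u\ne1$ of some $G'[P_{[n,0]}]$ has a \emph{left level} $i\le0$, and $b_iP_{[i+1,0]}=P_{[i+1,0]}u$. If $u$ has both levels, then $j$ is right absorbing, since
$$P_{[i,j-1]}a_j=P_{[i,0]}\,u\,P_{[1,j-1]}=P_{[i,j-1]}.$$
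In the same way $i$ is left absorbing.

\subsection{Even length}

\begin{lemma}\label{even}
If $\ell$ is even, then $\ell=2$.
\end{lemma}

\begin{proof}
Suppose $\ell=2r+2$ with $r\geq1$. Put $V=P_1P_2$, $a=a_1$, $b=b_0$ and $u=baba$. Relation \eqref{rel} reads $bV^r=V^ra$. We have $a\in G[V^r]$ and $b\in G'[V^r]$, so by \eqref{norm} $u$ lies in both groups.

Suppose $u\ne1$. Its right level is then odd, say $2p+1$, and its left level is even, say $-2q$. Thus $uV^p=V^pa$ and $bV^q=V^qu$. Since $u\neq a,b$, we have $p,q\geq1$. By \eqref{norm}, $a$ normalizes $G'[V^p]$, which contains $b$. So $u\in G'[V^p]$, and $q<p$. Symmetrically $p<q$. This contradiction shows that $a$ and $b$ commute.

Put $T=P_0P_1$. By Lemma \ref{link}(c), $T^*T$ and $TT^*$ are sums of invertible objects. Hence the pairs $(\beta,\alpha)\in G'[T]\times G[T]$ with $\beta T^{r-1}=T^{r-1}\alpha$ form a group of order $\la T^{r+1},T^{r+1}\ra=2$. In the nontrivial pair $\beta\ne1$, because $T^r$ is simple. So $\beta$ has order $2$, and $\beta T^r=T^r$.

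By the mirror of Lemma \ref{link}(b), $T=P_0'P_1'$ with $b_{P_1'}=\beta$. The new chain has the non-simple segment $P_1'T^r$ of length $\ell-1$, contradicting minimality.
\end{proof}

\subsection{Odd length}
If $Y$ is simple, $G[Y]$ acts on each algebra $\operatorname{End}(YZ)$. An element $g$ acts by transport along an isomorphism $gY\to Y$, which is unique up to a scalar. For a link $P$ we have
$$\operatorname{End}(PZ)=\operatorname{End}(Z)\oplus\operatorname{Hom}(Z,b_PZ),$$
where a morphism $Z\to b_PZ$ gives an endomorphism through $Pb_P\simeq P$. The element $a_P$ fixes the first summand, and acts on the second by a sign independent of $Z$. The sign is $-1$, because for $Z=P^*$ the two summands of $PZ$ are exchanged. Consequently
\begin{equation}\label{sign}
b_PZ=Z\iff a_P(\gamma)=-\gamma\ \text{ for some invertible }\gamma\in\operatorname{End}(PZ).
\end{equation}

\begin{lemma}\label{oddcomm}
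If $\ell=2r+1$, then $b_i$ commutes with $a_{i+1}$ for every $i$.
\end{lemma}

\begin{proof}
Using the mirror chain, it suffices to treat $b=b_0$ and $a=a_1$. Suppose $u=baba\ne1$. By \eqref{rel} and \eqref{norm}, $u\in G[P_{[1,2r-1]}]$. Let $j$ be its right level. Then $j\ge2$, as $u\neq a$.

Suppose $j$ is odd. By \eqref{level} and \eqref{norm}, $a$ normalizes $G'[P_{[1,j-1]}]=G'[P_{[2-j,0]}]$. This group contains $b$, and therefore $u$. So $u$ has a left level, and $j$ is right absorbing. But right absorbing indices are even.

Suppose $j$ is even, and put $n=j+2r$. The group $G[P_{[1,2r]}]$ contains $a$ and $b$, and acts on $E=\operatorname{End}(P_{[1,n]})$. By \eqref{rel} and \eqref{sign}, there is an invertible $\gamma\in\operatorname{End}(P_{[j,n]})$ with $a_j(\gamma)=-\gamma$. Regard $\gamma$ as an element of $E$. Then $a(\gamma)=\gamma$ since $j\ge2$, and $u(\gamma)=-\gamma$ by \eqref{level}. It follows that $a(b(\gamma))=-b(\gamma)$. By \eqref{sign} the index $1$ is left absorbing, again a contradiction.
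\end{proof}

\begin{lemma}\label{odd}
The number $\ell$ is not odd.
\end{lemma}

\begin{proof}
Suppose $\ell=2r+1$, and put $Q_0=P_1$, $S_0=P_2$, $V_0=Q_0S_0$. By Lemmas \ref{oddcomm} and \ref{link}(c), $|G[V_0]|=4$. Since $b_0V_0^r=V_0^r$, there is $\alpha\in G[V_0]$ with $b_0V_0^{r-1}=V_0^{r-1}\alpha$. Here $\alpha\ne1$, because $P_0V_0^{r-1}$ is simple. Also $\alpha^2\in G[V_0]\cap G'[V_0^{r-1}]=1$, because $V_0^r$ is simple.

Write $V_0=S_1Q_1$ with $a_{S_1}=\alpha$. Since $V_0^r\alpha=V_0b_0V_0^{r-1}=V_0^r$, the word $(S_1Q_1)^rS_1$ is not simple. So the chain with $S_1$ in the even positions and $Q_1$ in the odd ones satisfies all our standing conditions. Iterating, we obtain links with
$$V_n:=Q_nS_n=S_{n+1}Q_{n+1}\qquad(n\geq0).$$
By induction, $V_n^n=Q_n\cdots Q_1S_1\cdots S_n$.

Let $n$ be least such that $Q_n\cdots Q_1$ is not simple. Then $b_{Q_n}$ fixes $Q_{n-1}\cdots Q_1$, and therefore fixes $V_{n-1}^{n-1}=(S_nQ_n)^{n-1}$. So the odd indices of the $n$th chain are left absorbing, as are the even ones. This contradicts Lemma \ref{absorb}.
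\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
By Lemmas \ref{even} and \ref{odd}, $\ell=2$. So $P_0P_1$ is a sum of two invertible objects. The category it generates is pointed and Morita equivalent to $\cC$.
\end{proof}

\section{Primitive generators}\label{prim}

Now let $\cC$ be generated by a primitive $V$. Then $VV^*=1+W$ and $V^*V=1+W'$, with $W$ and $W'$ simple of dimension $3$. Let $\cA$ and $\cB$ be the fusion subcategories generated by $W$ and $W'$. Let $\cM$ be spanned by the summands of the objects $(VV^*)^nV$.

Join simple objects $a\in\cA$ and $z\in\cM$ by $\la aV,z\ra$ edges. This graph is connected, and $d$ is a positive eigenvector for the eigenvalue $2$. As in the McKay correspondence, it is an affine Dynkin diagram with marks $d$. It has an arm beginning $1,2,3$, so it is $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. The simple objects of $\cA$ accordingly have dimensions
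$$(1,1,1,3),\qquad(1,1,2,3,3),\qquad(1,3,3,4,5).$$
We say that $V$ has type $\Gamma=\mathbb A_4$, $\mathbb S_4$ or $\mathbb A_5$, respectively. The same argument applies to $\cB$ with the same $\cM$, so $\cB$ has the same dimensions.

\subsection{Types $\mathbb A_4$ and $\mathbb S_4$}\label{tetra}
In type $\mathbb A_4$, let $\varepsilon=1$ and let $\tau$ be the sum of the two nontrivial invertible objects of $\cA$. In type $\mathbb S_4$, let $\varepsilon$ be the nontrivial invertible object of $\cA$ and $\tau$ its simple object of dimension $2$. Define $\varepsilon',\tau'\in\cB$ likewise. The diagrams give
\begin{equation}\label{rules}
W^2=1+\tau+W+\varepsilon W,\quad \varepsilon W=W\varepsilon,\quad \tau^2=1+\varepsilon+\tau,\quad \tau V=V\tau'.
\end{equation}

Call a simple object $X$ \emph{free} if $XX^*$ contains no nontrivial simple object of $\cB$, and $X^*X$ contains none of $\cA$. Then $b\mapsto bX$ is fully faithful on $\cB$, $a\mapsto Xa$ is fully faithful on $\cA$, and $XV$ is simple. Let $s\geq1$ be least such that $V^s$ is not free. Note that $V^s$ is simple.

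\begin{lemma}\label{phi}
There is a dimension preserving bijection $\varphi$ from the simple objects of $\cB$ to those of $\cA$ with $bV^{s-1}=V^{s-1}\varphi(b)$. In particular, $\tau'V^{s-1}=V^{s-1}\tau$.
\end{lemma}

\begin{proof}
Put $X=V^{s-1}$. Up to mirror symmetry, some simple $b\ne1$ in $\cB$ satisfies $0<\la bXV,XV\ra=\la bX,X+XW\ra$. Hence $bX=XW$. Then $d(b)=3$, so $b$ generates $\cB$. Now use $b^nX=XW^n$ and the freeness of $X$.
\end{proof}

Let $\cI\subseteq\cC$ be the fusion subcategory generated by the invertible objects and the imprimitive simple objects of dimension $2$. It contains $\tau$ and $\tau'$.

\begin{lemma}\label{cancel}
The following statements and their mirrors hold for $y,z\in\cI$.
\begin{enumerate}
\item[(a)] If $Z$ is simple, the simple summands of $yZ$ have dimensions in $2^{\Z}d(Z)$.
\item[(b)] $\la yV^j,zV^j\ra=\la y,z\ra$ for $0\le j\le s$.
\item[(c)] If $y$ is simple, $j<s$ and $yV^{j+1}=ZV$, then $yV^j=Z$.
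\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{link}(a) and the integrality of $\cC$. For $j<s$ the object $V^jW$ is simple, so every summand of $yV^jW$ has dimension divisible by $3$. If the simple summands of $Z$ have dimensions that are powers of $2$, it follows that
$$\la yV^{j+1},ZV\ra=\la yV^j(1+W),Z\ra=\la yV^j,Z\ra.$$
This gives (b) by induction. In (c), $Z$ is simple by (b) and $d(Z)=d(yV^j)$, so the same formula applies.
\end{proof}

\begin{lemma}\label{slide}
Let $y,y'\in\cI$ be simple, with $yV^j=V^jy'$ and $1\le j<s$. Assume that $W'V^{j-1}y'$ and the objects $yV^iW$, $0\le i<j$, are simple. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\tau yV^i=yV^i\tau$ for some $i$ with $1\le i<j$.
\item[(b)] There is a simple $y''$ with $yV=Vy''$ and $y''V^{j-1}=V^{j-1}y'$. Moreover, $W'y''$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
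Put $n_i=\la WyV^i,yV^i\ra$. Then $n_0=0$ by Lemma \ref{cancel}(a), and $n_j>0$ because $WV$ contains $V$. Also $n_{i+1}=n_i+\la WyV^i,yV^iW\ra$. So for some $i<j$, the simple object $Z=yV^i$ satisfies $\la WZ,ZW\ra>0$. As $ZW$ is simple, $WZ=ZW$.

Then $W^2Z=ZW^2$. Using \eqref{rules} and comparing the summands whose dimension is a power of $2$, we get $\tau Z=Z\tau$. If $i\ge1$, this is (a).

If $i=0$, then $V^*yV$ has exactly two simple summands, since its endomorphism algebra has dimension $\la(1+W)y,y(1+W)\ra=2$. Its product with $V^{j-1}$ is $V^{j-1}y'+W'V^{j-1}y'$, which also has exactly two. So one summand $y''$ satisfies $y''V^{j-1}=V^{j-1}y'$. Then $d(y'')=d(y)$ and $\la yV,Vy''\ra>0$. Since $yV$ is simple, $yV=Vy''$. The other summand is $W'y''$.
\end{proof}

\begin{proposition}\label{periodic}
There is a periodic sequence $(\tau_n)_{n\in\Z}$ of self-dual objects of $\cI$ with $\tau_0=\tau$ and $\tau_nV=V\tau_{n-1}$.
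\end{proposition}

\begin{proof}
\emph{Type $\mathbb A_4$.} By Lemma \ref{cancel}(b), the relation $gV=Vg'$ defines an isomorphism between two groups of invertible objects. Let $Z_0$ and $Z_{-1}$ be the groups of invertible objects of $\cA$ and $\cB$. Extend them as far as possible to a sequence of groups of order $3$,
$$Z_n\quad(-q-1\le n\le p),\qquad Z_nV=VZ_{n-1}.$$
If two terms coincide, the sequence is periodic and infinite in both directions, and we let $\tau_n$ be the sum of the nontrivial elements of $Z_n$. Suppose that no two coincide. Since $Z_{-1}V^{s-1}=V^{s-1}Z_0$, we then have $p,q<s-1$.

For $n<p$, the elements of $Z_n$ commute with $V^*V$. So they normalize $Z_{-1}$, and having order dividing $3$, they centralize it. Moreover, whether two terms of the sequence commute depends only on the difference of their indices.

Let $l$ be the least $i>p$ such that $V^iZ_0=KV^i$ for some group $K$ of invertible objects. Let $l'$ be the least $i>q$ such that $Z_{-1}V^i=V^iK$ for some such group. Both are at most $s-1$, and by mirror symmetry we may assume $l\le l'$.

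Let $y$ generate $Z_p$. By Lemma \ref{cancel}(c), $V^{l-p}y=y'V^{l-p}$ with $y'$ invertible. The mirror of Lemma \ref{slide} applies, its simplicity assumptions following from freeness. Alternative (b) would produce $Z_{p+1}$. So (a) holds:
$$Z_{-1}V^i=V^i\,yZ_{-1}y^{-1}\quad\text{for some }1\le i<l-p.$$
Since $i<l'$, we have $i\le q$ and $yZ_{-1}y^{-1}=Z_{-1-i}$.

Now $Z_{p-i}$ commutes with $Z_{-1}$. It also commutes with $Z_p$, because $Z_{-1-i}$ commutes with $Z_{-1}$. Hence it commutes with $yZ_{-1}y^{-1}=Z_{-1-i}$. Shifting indices by $i$, we find that $Z_p$ commutes with $Z_{-1}$. Therefore $Z_{-1-i}=Z_{-1}$, a contradiction.

\smallbreak
\emph{Type $\mathbb S_4$.} Let $t\le s-1$ be the least nonnegative integer with $\tau'V^t=V^t\tau$. We construct self-dual simple objects $y_0=\tau',y_1,\dots,y_t$ of dimension $2$ with
$$y_{n-1}V=Vy_n,\qquad y_nV^{t-n}=V^{t-n}\tau,\qquad y_n^2=1+\varepsilon_n+y_n,$$
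where $\varepsilon_n$ is invertible. Then $y_t=\tau$, and since $\tau V=V\tau'$, this proves the proposition.

Suppose $y=y_n$ has been constructed, with $j=t-n\ge1$. For $i<j$, freeness and Lemma \ref{cancel}(b) give
\begin{align*}
\la yV^iW,yV^iW\ra&=\la y^2V^i,V^iW^2\ra=1+\la yV^i,V^i\tau\ra,\\
\la W'V^{j-1}\tau,W'V^{j-1}\tau\ra&=1+\la\tau'V^{j-1},V^{j-1}\tau\ra.
\end{align*}
Both equal $1$ by the minimality of $t$. For the first, note that $yV^i=V^i\tau$ would give $\tau'V^{n+i}=V^{n+i}\tau$. So Lemma \ref{slide} applies.

Suppose (a) holds. Then $y\tau yV^i=y^2V^i\tau$ contains $V^i\tau$. By Lemma \ref{cancel}(b), $V^i\tau=zV^i$ for a simple $z\in\cI$, and $\tau y=yz$. From $z^2V^i=V^i\tau^2$ we see that $z^2$ contains $1$ and $z$. So $z$ is self-dual, and $y\tau=zy$. Hence $\tau y^2=yzy=y^2\tau$, that is,
$$\tau\varepsilon_n+\tau y=\varepsilon_n\tau+y\tau.$$
If $\varepsilon_n=\varepsilon$, the first terms on both sides equal $\tau$. Otherwise $\la\tau^2,y^2\ra=1$, so $\tau y$ and $y\tau$ are simple of dimension $4$. In either case $y\tau=\tau y=yz$.

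Multiplying by $y$ gives $(1+\varepsilon_n)\tau=(1+\varepsilon_n)z$. So $z$ is $\tau$ or $\varepsilon_n\tau$, and $z^2=z^*z=\tau^2$. As $z^2$ contains $z$, we get $z=\tau$. Thus $V^i\tau=\tau V^i=V\tau'V^{i-1}$. Cancelling $V$ by the mirror of Lemma \ref{cancel}(c) contradicts the minimality of $t$.

So (b) holds, and we put $y_{n+1}=y''$. The self-dual object $V^*yV=y''+W'y''$ has simple summands of dimensions $2$ and $6$, so $y''$ is self-dual. Since $Vy''^2=y^2V$ contains $Vy''$, we have $\la y''^2,y''+W'y''\ra>0$. By dimension, $y''^2$ contains $y''$. This completes the construction.
\end{proof}

\begin{proposition}\label{solv}
In types $\mathbb A_4$ and $\mathbb S_4$, the only primes dividing $\dim\cC_0$ are $2$ and $3$. If moreover $\cC_0\simeq\Rep N$, then $N$ is a subdirect product of $s$ copies of $\Gamma$.
\end{proposition}

\begin{proof}
Being self-dual, $\tau_n$ satisfies $\tau_nVV^*=V\tau_{n-1}V^*=VV^*\tau_n$. So it commutes with $W^2$. By \eqref{rules} and Lemma \ref{cancel}(a), it commutes with $\tau_0$. By Lemma \ref{cancel}(b), relations among the $\tau_n$ are preserved by shifting indices. Hence the elements $e_n=(\tau_n^2+\tau_n)/6$ are commuting idempotents. Their product $e$ over one period commutes with $V$.

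Put $e_\cA=\sum d(a)a/\dim\cA$, summed over the simple objects of $\cA$, and define $e_\cB$ likewise. The diagrams show that $e_\cA V=e_0V$. For $x=V^se$, Lemma \ref{phi} gives
$$e_\cB x=V^{s-1}e_\cA Ve=V^{s-1}e_0eV=x.$$
Hence $V^*Vx=4x$. Lemma \ref{reg} yields $\la x,x\ra\dim\cC_0=4^s$. Since $\la x,x\ra\in\Z[1/6]$, the first claim follows.

Suppose $\cC_0\simeq\Rep N$. Using the symmetry, $Z\mapsto Z\,VV^*$ is a tensor functor from $\cC_0$ to $VV^*$-bimodules. So there is a tensor functor $\sigma:\cC_0\to\cC_0$ with $ZV=V\sigma(Z)$. For $0\le i<s$, the freeness of $V^i$ shows that $\sigma^i$ is fully faithful on $\cB$.

We have $V^{*s}V^s=\prod_{i<s}\sigma^i(V^*V)$. By Lemmas \ref{phi} and \ref{cancel}(b), $\sigma^i(\tau')=\tau_{-1-i}$ for $i<s$, and $\tau_{-s}=\tau_0$. By Lemma \ref{reg}, $x^*x=eV^{*s}V^se$ involves every simple object of $\cC_0$. Therefore the $s$ subcategories $\sigma^i(\cB)$ generate $\Rep N$. Each is $\Rep N_i$ for a quotient $N_i$ of $N$ with the character degrees of $\Gamma$. So $N_i\simeq\Gamma$, and $N$ embeds in $\prod N_i$.
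\end{proof}

\subsection{Type $\mathbb A_5$}
The dimension of a proper nontrivial fusion subcategory of $\cA$ would divide $60$. So its simple objects would be $1$ and one object of dimension $3$, which is impossible since $9\not\equiv1\pmod 3$. A simple fusion category of dimension $60$ is equivalent to $\Rep\mathbb A_5$ \cite[\S9]{ENO2}. Hence $\cA\simeq\cB\simeq\Rep\mathbb A_5$.

\begin{lemma}\label{commute}
Let $\cD\neq\cD'$ be fusion subcategories of $\cC$ equivalent to $\Rep\mathbb A_5$. Then $xy=yx$ for all $x\in\cD$ and $y\in\cD'$.
\end{lemma}

\begin{proof}
The intersection $\cD\cap\cD'$ is trivial. A \emph{letter} is a nontrivial simple object of $\cD$ or $\cD'$, and a \emph{word} is a nonempty product of letters taken alternately from the two. For a word $w$, let $L(w)$ be the one of $\cD,\cD'$ that does not contain its first letter, and $R(w)$ the one that does not contain its last letter. Call $w$ \emph{separated} if it is simple, $ww^*$ contains no letter of $L(w)$, and $w^*w$ contains none of $R(w)$.

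Letters are separated, and long words are not simple. So there is a largest $n$ such that all words of length at most $n$ are separated. Call a word $w$ of length $n$ \emph{good} if $bw=wc$ for some letters $b\in L(w)$, $c\in R(w)$. Since $b$ and $c$ generate their categories, this relation then defines a bijection between all letters of $L(w)$ and all letters of $R(w)$.

If $w$ has length $n$ and $(wy)(wy)^*$ contains a letter $b\in L(w)$ for some letter $y\in R(w)$, then $\la bw,wyy^*\ra>0$, so $w$ is good. By this remark and its mirror, a good word $w=x_1\cdots x_n$ exists.

Let $b\in L(w)$ be any letter, with $bw=wc$. Then $(bw)(bw)^*$ contains $x_1x_1^*$, and hence a letter of $L(bw)$. By the same remark, $w'=bx_1\cdots x_{n-1}$ is good. So for some letter $a\in L(w')$,
\begin{equation}\label{words}
x_1\cdots x_nc=bw=w'x_n=abx_1\cdots x_{n-1}.
\end{equation}

Let $v,v'$ be separated with $L(v)=L(v')$, and let $z,x,x'$ be letters of $L(v)$. The simple object $zv$ differs from $v'$, since $(zv)(zv)^*$ contains $zz^*$. It follows that $\la xv,x'v'\ra=\la x,x'\ra\la v,v'\ra$. Applying this repeatedly, the two outer words in \eqref{words} agree letter by letter.

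If $n\ge2$, this gives $x_2=b$ for every $b$, which is absurd. So $n=1$ and $bx_1=x_1b$. Every $b$ is good too, so all letters are good, and the lemma follows.
\end{proof}

\begin{proposition}\label{ico}
In type $\mathbb A_5$, we have $\cC_0\simeq\Rep(\mathbb A_5^s)$ for some $s$, and $\cC$ is group-theoretical.
\end{proposition}

\begin{proof}
Let $\cD\simeq\Rep\mathbb A_5$ and $\cN$ be fusion subcategories of $\cC$ with trivial intersection, whose objects commute. Then $\la xZ,x'Z'\ra=\la x,x'\ra\la Z,Z'\ra$ for $x,x'\in\cD$ and $Z,Z'\in\cN$. For simple $Z\in\cN$, the fully faithful functors $x\mapsto xZ$ and $x\mapsto Zx$ differ by a tensor autoequivalence of $\cD$ that fixes all objects. The tensor autoequivalences of $\Rep\mathbb A_5$ form the group $\operatorname{Out}\mathbb A_5$ \cite{Da}, whose nontrivial element exchanges the two objects of dimension $3$. So $Z$ has a half-braiding with $\cD$.

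On an arbitrary object of $\cN$, any half-braiding preserves the isotypic components. On each of them it differs from the one just found by a representation of the universal grading group of $\cD$, which is trivial. So half-braidings are unique, and are thus compatible with tensor products in $\cN$. Hence $\cD$ and $\cN$ generate $\cD\boxtimes\cN$.

Now let $\cN$ be generated by all subcategories of $\cC$ equivalent to $\Rep\mathbb A_5$. By the above, Lemma \ref{commute} and induction, $\cN=\cA\boxtimes\cN_1\simeq\Rep(\mathbb A_5^s)$. The summands of $V^*\cN V$ span a fusion subcategory equivalent to that of $VV^*$-bimodules in $\cN$, which is $\cB\boxtimes\cN_1$. It is generated by copies of $\Rep\mathbb A_5$, so it lies in $\cN$. Hence all $V^{*n}V^n$ lie in $\cN$, and $\cC_0\subseteq\cN$. Equality holds because $\cN$ has no nontrivial grading.

A $G$-graded fusion category is group-theoretical if and only if the center of its neutral component has a $G$-stable Lagrangian subcategory \cite[Corollary 3.10]{GNN}. Since $\mathbb A_5^s$ has no nontrivial abelian normal subgroup, $\cZ(\cC_0)$ has exactly one Lagrangian subcategory \cite{NN}. So $\cC$ is group-theoretical.
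\end{proof}

\section{The structure theorems}\label{str}

Let $\cC$ be generated by a simple object $V$ of dimension $2$. Fusion categories of dimension $2^a3^b$ are solvable \cite[Theorem 1.6]{ENO2}, and so are their cyclic extensions. Thus Theorem \ref{dich} and Propositions \ref{solv} and \ref{ico} show that \emph{$\cC$ is weakly group-theoretical}. We now use this to obtain finer information.

\subsection{A graded model}
Choose a maximal Tannakian subcategory $\cE=\Rep G$ of $\cZ(\cC)$. Since $\cC$ is integral and weakly group-theoretical, the de-equivariantization of the centralizer $\cE'$ is pointed \cite[Theorem 1.1]{Na}. It is Witt equivalent to $\cZ(\cC)$, so it is a Drinfeld center \cite[\S5]{DMNO}.

By \cite[Theorem 1.3 and Proposition 2.9]{ENO2}, $\cC$ is therefore the category of bimodules over a connected separable algebra $R$ in a faithfully graded fusion category $\cD=\bigoplus_{g\in G}\cD_g$. Here $\cZ(\cD_1)$ is pointed, and $\cE$ is the subcategory of $\cZ(\cD)$ attached to the grading. In particular $\cD_1$ is pointed, with an abelian group of invertible objects. The category $\cD$ is integral, being Morita equivalent to $\cC$.

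The category $\cZ(\cD_1)$ is given by a finite abelian group $\Pi$ with a nondegenerate quadratic form, on which $G$ acts. By the maximality of $\cE$, there is no nonzero $G$-stable isotropic subgroup. Indecomposable $\cD_1$-module categories correspond $G$-equivariantly to Lagrangian subgroups of $\Pi$ \cite{DMNO,ENO3}.

Replacing $\cD$ by the category of bimodules over the neutral component of $R$, we may assume that this component is $1$. Then $R=\bigoplus_{f\in F}x_f$, where $F$ is a subgroup of $G$ and $x_f\in\cD_f$ is invertible. The $R$-bimodules supported on $F$ form the equivariantization $\cD_1^F$ for conjugation by the $x_f$. Let $U:\cD_1^F\to\cD_1$ be the forgetful functor. Its kernel $\Rep F$ is generated by the image of $\cE$ in $\cC$.

An $R$-bimodule is an $F\times F$-equivariant object of $\cD$. So, as in \cite{Os}, $V$ is given by a simple object $y\in\cD_g$ and an irreducible projective representation $\pi$ of its stabilizer $S\subseteq F\times F$. The first projection embeds $S$ in $F\cap gFg^{-1}$, and
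\begin{equation}\label{dim}
2=d(V)=[F:S]\,(\dim\pi)\,d(y).
\end{equation}
The objects $x_f$ and $y$ generate $\cD$, so $G=\la F,g\ra$. If $[F:S]=2$, the character of $F$ with kernel $S$ fixes $V$, so $V$ is imprimitive. If $S=F$, then $F$ is normal in $G$. In that case $V^n=Y^nR$ as a right $R$-module, where $Y=(\dim\pi)y$. Thus $U$ maps the algebras $V^nV^{*n}$ and $V^{*n}V^n$ to $Y^nY^{*n}$ and $Y^{*n}Y^n$.

\begin{proposition}\label{symm}
If $V$ is primitive, then $\cC_0\simeq\Rep N$ for a finite group $N$.
\end{proposition}

\begin{proof}
We have $S=F$. If $d(y)=1$, all $V^{*n}V^n$ lie in $\Rep F$, and we are done.

Otherwise $Y=y$ has dimension $2$, and $U(W')$ is the sum of the three nontrivial elements of $G'[y]$. Since $W'$ is simple, $F$ permutes them transitively. Let $r$ be maximal with $y^r$ simple, and put $\Lambda=G[y^r]$. This group is $F$-stable. It meets $G'[y]$ nontrivially, because $y\,y^r$ is not simple. So it contains $G'[y]$.

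Hence $y^*y\,y^r=4y^r$, and by induction $y^{*n}y^ny^r=4^ny^r$. Thus every $y^{*n}y^n$ lies in the subcategory $\la\Lambda\ra$ spanned by $\Lambda$, and $\cC_0\subseteq\la\Lambda\ra^F$. The $F$-equivariant algebra $y^ry^{*r}=\bigoplus_{\lambda\in\Lambda}\lambda$ identifies $\la\Lambda\ra$ with $\vect_\Lambda$, with $F$ acting by group automorphisms. Therefore $\la\Lambda\ra^F\simeq\Rep(\widehat\Lambda\rtimes F)$.
\end{proof}

\begin{proposition}\label{two}
If $\cC$ has a fiber functor and $\dim\cC_0$ is a power of $2$, then $\cC$ is group-theoretical.
\end{proposition}

\begin{proof}
Choose $\cE$ to contain the subcategory $\Rep\Z_m$ attached to the grading of $\cC$. Since $\cE$ centralizes it, the image of $\cE$ lies in $\cC_0$, so $F$ is a $2$-group. Since $m$ divides $|G|$, the order $|\Pi|=(\dim\cC/|G|)^2$ is also a power of $2$. If $d(y)=1$, then $\cD$ is pointed. So by \eqref{dim} we may assume that $F$ is normal in $G$.

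We claim that $F$ acts trivially on $\Pi$. The subgroup $D=[\Pi,F]$ is the orthogonal of the fixed subgroup $\Pi^F$. On the $G$-stable subgroup $D\cap\Pi^F$ the quadratic form is therefore a character. Its kernel is $G$-stable and isotropic, hence zero.

Let $\Delta$ be the Lagrangian subgroup of the module category $\cD_1$. It is $F$-stable, because the $x_f$ are invertible. If $D\cap\Delta$ were nonzero, the $2$-group $F$ would fix a nonzero element of it. That would be an isotropic element of $D\cap\Pi^F$. So $D\cap\Delta=0$, and $\Delta\subseteq\Pi^F$. Taking orthogonals gives $D\subseteq\Delta$, whence $D=0$, as claimed.

The fiber functor corresponds to an indecomposable $\cD$-module category $\cN$ in which there is exactly one simple $R$-module. The group $G$ permutes the indecomposable $\cD_1$-summands of $\cN$ transitively. Let $L$ be the stabilizer of one of them. Each $F$-orbit of summands supports a nonzero $R$-module, so $G=FL$. The Lagrangian subgroup of the chosen summand is stable under $L$ and $F$, hence under $G$. So it is zero. Thus $\Pi=0$, and $\cD$ is pointed.
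\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{fusion}]
If the generator is not simple, the category is pointed. Otherwise combine Theorem \ref{dich} with Propositions \ref{solv}, \ref{ico} and \ref{symm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cC=H\comod$. The exact sequence was obtained in Subsection \ref{grading}. Finite dimensional Hopf algebras with tensor equivalent comodule categories are cocycle deformations of each other \cite{Sch}. So for primitive $V$, statements (A), (ii) and (iii) follow from Propositions \ref{solv}, \ref{ico} and \ref{symm}.

Let $\Gamma$ be dihedral. Theorem \ref{dich} and Proposition \ref{two} give (i). Write $\cC=\cC(G,\omega,F,\psi)$. The description of $V$ around \eqref{dim} applies with $\cD=\vect_G^\omega$, where $d(y)=1$ and $S=F\cap gFg^{-1}$. Either (B) holds, or $F$ is normal and $\dim\pi=2$.

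In the second case $V^{*n}V^n\in\Rep F$ is the tensor product of the endomorphism algebras of $n$ conjugates of $\pi$. So $\cC_0=\Rep N$, where $N$ is a subdirect product of copies of the image $\Gamma_0$ of $\pi$ in $\operatorname{PGL}_2(k)$. The category $\Rep\Gamma_0$ is generated by $VV^*$. Hence the polyhedral groups $\Gamma_0$ and $\Gamma$ have the same character degrees, and are isomorphic. This is (A).
\end{proof}

\section{Examples}\label{ex}

Any number of factors can occur in (A). Let $\widetilde\Gamma\subset\operatorname{SL}_2(k)$ be the binary cover of $\Gamma$, and let a generator $z$ of $\Z_s$ permute the factors of $\widetilde\Gamma^s$ cyclically. In $k^{\widetilde\Gamma^s}\#k\Z_s$, multiply the standard comodule of the first factor by $z$. The Hopf subalgebra $H$ that it generates has $H_{\coad}=k^{\Gamma^s}$.

\subsection{Proof of Theorem \ref{sharp}(i)}
Let $M=M_2(\mathbb F_2)$, and equip $\Pi=M\oplus M$ with the form $(a,b)\mapsto(-1)^{\det a+\det b}$. Choose $t,r\in\operatorname{GL}_2(\mathbb F_2)$ of orders $2$ and $3$. Let $F=\la f\ra\simeq\Z_3$ and $L=\la g\ra\simeq\Z_6$, and let $G=F\times L$ act on $\Pi$ by
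$$f(a,b)=(ra,rb),\qquad g(a,b)=(at,br).$$
The diagonal $\Delta$ is an $F$-stable Lagrangian subgroup, with Lagrangian complement $\{(a,ar)\}$. So $\Pi$ describes the center of $\cD_1=\vect_{\Pi/\Delta}$.

We use the extension theory of \cite[Theorems 1.1 and 1.3]{ENO3}. The action is realized by a $G$-extension $\cD$ of $\cD_1$ provided two obstructions vanish, one in $H^3(G,\Pi)$ and one in $H^4(G,k^\times)$. The first group is zero, since the normal subgroup $F$ has odd order and no nonzero fixed vector. The second obstruction has order dividing $(\dim\cD_1)^4=2^{16}$ \cite[Theorem 8.16]{ENO3}. But $H^4(G,k^\times)$ has odd order, because the Sylow $2$-subgroup of $G$ is cyclic. So $\cD$ exists, and $\dim\cD=16\cdot18=288$.

The component $\cD_h$ has $|\Delta\cap h\Delta|$ simple objects, all of the same dimension. In particular, the part of $\cD$ over $F$ is pointed. After twisting $\cD$ by a $3$-cocycle inflated from $F$, the associator is trivial on a Sylow $3$-subgroup of this part. So there is an algebra $R=\bigoplus_{h\in F}x_h$ as in Section \ref{str}. Let $\cC$ be the category of $R$-bimodules.

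\emph{The fiber functor.} Let $\Lambda\subset\Pi$ consist of the pairs $(a,b)$ such that the second row of $a$ and the first row of $b$ vanish. It is an $L$-stable Lagrangian subgroup. The corresponding $\cD_1$-module category has $|\Lambda\cap\Delta|=1$ simple object. Write it as the category of modules over an algebra $R_0\in\cD_1$.

The $R_0$-bimodules over $L$ form a pointed category, whose group is an extension of $L$ by $\Pi/\Lambda$. Now $H^2(L,\Pi/\Lambda)=0$: one summand of $\Pi/\Lambda$ is a free $\mathbb F_2\la g^3\ra$-module, and $g^2$ has no nonzero fixed vector in the other. So the extension splits. After a further twist by a $3$-cocycle inflated from $L$, which does not affect $R$, the algebra $R_0$ is the neutral component of a connected separable algebra $R'$ with support $L$.

Since $G=F\times L$, the category of $R$-$R'$-bimodules is equivalent to that of $R_0$-modules in $\cD_1$. It is thus a $\cC$-module category with one simple object. Hence $\cC\simeq H\comod$ with $\dim H=288$.

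\emph{The generator.} The matrix $t-r$ has rank $1$, so $\cD_g$ has four simple objects, of dimension $2$. Conjugation by $F$ fixes one of them, say $y$. As $H^2(F,k^\times)=0$, it defines a simple $V\in\cC$ of dimension $2$. The group $F$ acts freely on the nonzero elements of $\Pi/\Delta$, so $V$ is primitive. The category $\cA$ lies in $\la G[y]\ra^F$, which has dimension $12$. So the two are equal, $V$ has type $\mathbb A_4$, and $\cA\supseteq\Rep F$.

Since $\Delta\cap g^2\Delta=0$, the object $y^2$ is simple of dimension $4$. So $y^{*2}y^2$ contains every simple object of $\cD_1$. The simple objects of $\cD_1^F$ outside $\Rep F$ correspond to free orbits, and thus all occur in $V^{*2}V^2$. Finally, $\cC$ is graded by $L$ with neutral component $\cD_1^F$, and $V$ has degree $g$. So $V$ is faithful.

\emph{$H$ is not group-theoretical.} Otherwise $\Pi$ would have a $G$-stable Lagrangian subgroup \cite[Corollary 3.10]{GNN}. The action of $g^2$ splits it along $M\oplus M$. Its second component is a plane of singular matrices, stable under left and right multiplication by $r$. The nonzero matrices in such a plane have a common kernel or a common image. This is impossible, since $r$ fixes no line of $\mathbb F_2^2$. \qed

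\subsection{Proof of Theorem \ref{sharp}(ii)}
Let $F=\la(12),(34)\ra\subset\mathbb S_n$, and let $g$ be the cycle $i\mapsto i+2$ modulo $n$. Then $\mathbb S_n=\la F,g\ra$, and
$$F\cap gFg^{-1}=\la(34)\ra,\qquad F\cap g^{-1}Fg=\la(12)\ra.$$
Let $H$ be the twist of $k\mathbb S_n$ defined by a nondegenerate $2$-cocycle $\psi$ on $F$. Then $\cC=H\comod\simeq\cC(\mathbb S_n,1,F,\psi)$.

By \eqref{dim}, a simple object $V$ supported on $FgF$ has dimension $2$. The groups $G[V]$ and $G'[V]$ contain the characters of $F$ with the two kernels above. So the subcategory generated by $V$ contains $\Rep F$. It also meets every double coset, and $\widehat F$ permutes the simple objects on each double coset transitively. Hence $V$ is faithful.

The only nontrivial invertible object of $\cZ(\cC)\simeq\cZ(\vect_{\mathbb S_n})$ is the sign representation. Its image in $\cC$ is a nontrivial character of $F$. So $\cC$ has no nontrivial cyclic grading, and $H_{\coad}=H$. If (A) held, $\cC$ would be braided and would embed in its center. This is impossible, since $\cC$ has at least four invertible objects. \qed

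\begin{thebibliography}{DMNO}

\bibitem[BN]{BN} J. Bichon and S. Natale, \emph{Hopf algebra deformations of binary polyhedral groups}, Transform. Groups \textbf{16} (2011); arXiv:0907.1879.

\bibitem[BH]{BH} D. Bisch and U. Haagerup, \emph{Composition of subfactors: new examples of infinite depth subfactors}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996).

\bibitem[Da]{Da} A. Davydov, \emph{Galois algebras and monoidal functors between categories of representations of finite groups}, J. Algebra \textbf{244} (2001).

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013).

\bibitem[EM1]{EM1} C. Edie-Michell, \emph{Classifying fusion categories $\otimes$-generated by an object of small Frobenius-Perron dimension}, arXiv:1810.05717.

\bibitem[EM2]{EM2} C. Edie-Michell, \emph{A complete classification of unitary fusion categories tensor generated by an object of dimension $\frac{1+\sqrt5}{2}$}, arXiv:1904.08909.

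\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO1} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005).

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011); arXiv:0809.3031.

\bibitem[ENO3]{ENO3} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. \textbf{1} (2010); arXiv:0909.3140.

\bibitem[GNN]{GNN} S. Gelaki, D. Naidu and D. Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory \textbf{3} (2009); arXiv:0905.3117.

\bibitem[IMP]{IMP} M. Izumi, S. Morrison and D. Penneys, \emph{Fusion categories between $C\boxtimes D$ and $C*D$}, arXiv:1308.5723.

\bibitem[Li]{Liu} Z. Liu, \emph{Composed inclusions of $A_3$ and $A_4$ subfactors}, Adv. Math. \textbf{279} (2015).

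\bibitem[MN]{MN} D. Maru\v si\v c and R. Nedela, \emph{On the point stabilizers of transitive permutation groups with non-self-paired suborbits of length 2}, J. Group Theory \textbf{4} (2001).

\bibitem[NN]{NN} D. Naidu and D. Nikshych, \emph{Lagrangian subcategories and braided tensor equivalences of twisted quantum doubles of finite groups}, arXiv:0705.0665.

\bibitem[NRo]{NRo} D. Naidu and E. Rowell, \emph{A finiteness property for braided fusion categories}, arXiv:0903.4157.

\bibitem[Na]{Na} S. Natale, \emph{The core of a weakly group-theoretical braided fusion category}, arXiv:1704.03523.

\bibitem[NR]{NR} W. Nichols and M. Richmond, \emph{The Grothendieck group of a Hopf algebra}, J. Pure Appl. Algebra \textbf{106} (1996).

\bibitem[Ni]{Ni} D. Nikshych, \emph{Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories}, Selecta Math. \textbf{14} (2008).

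\bibitem[Os]{Os} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003).

\bibitem[Sc]{Sch} P. Schauenburg, \emph{Hopf bi-Galois extensions}, Comm. Algebra \textbf{24} (1996).

\bibitem[Tu]{Tu} W. T. Tutte, \emph{A family of cubical graphs}, Proc. Cambridge Philos. Soc. \textbf{43} (1947).

\end{thebibliography}
\end{document}
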